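\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CB}{\mathscr B}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\rb}{\mathfrak r^{\bullet}}
\newcommand{\un}[1]{\langle #1\rangle}
\newcommand{\by}[1]{\xrightarrow{#1}}

\title{Skew monoidales and the Catalan simplicial set, by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The antichains of subintervals of a finite chain are counted by the Catalan
numbers~\cite{Stanley}. They are also the simplices of a simplicial set
$\mathbb C$, the nerve of the monoidal poset $(\mathbf 2,\vee,0)$. Buckley,
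Garner, Lack and Street~\cite{BGLS} discovered that $\mathbb C$ classifies
Szlach\'anyi's skew-monoidal categories~\cite{Szl}, and more generally the skew
monoidales of~\cite{LS}. Their theorem says that, for any monoidal bicategory
$\CB$, the simplicial maps from $\mathbb C$ to the nerve $N\CB$ correspond
bijectively to the skew monoidales in $\CB'$, which is $\CB$ with its unit $I$
replaced by $I\otimes I$. The case of $\mathrm{Cat}$ was published
in~\cite{BGLS2}. Buckley~\cite{Buckley} extended the general case to a
biequivalence, and Greenspan~\cite{Greenspan} studied maps into a larger nerve
of $\mathrm{Cat}$.

The substance of the theorem is that nine equations, one for each
non-degenerate $4$-simplex of $\mathbb C$, reduce to five axioms. This is easy
for $\mathrm{Cat}$. In general the equations are full of coherence $2$-cells of
$\CB$, and in~\cite{BGLS} the reduction is left as a calculation with string
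diagrams and the axioms for a monoidal bicategory. One could instead try to
strictify $\CB$. That requires the coherence theorem for
tricategories~\cite{GPS}, together with a means of transporting equations, such
as that of~\cite{Guthmann}, since a monoidal biequivalence need not preserve
degenerate simplices.

Our aim is to give a complete proof which needs neither the calculation nor
strictification. The coherence required is already present in the statement of
the theorem, which presupposes that $N\CB$ is a simplicial set. Writing $\delta$
for a degenerate $3$-simplex, a doubly degenerate $4$-simplex is a commuting
pentagon $\delta\delta\delta\approx\delta\delta$ with invertible sides, and we
compare the given pentagons with these. For instance, one of the nine reads
\[
\delta\,\lambda\alpha\rho\,\delta\approx\delta\delta .
\]
By cancellation it is equivalent to $\lambda\alpha\rho=\delta$, and this is the
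triangle axiom. Two more axioms arise in the same way. The five equations which
concern the unit most closely need one further step, in which the unit is moved
out of the way by pseudonaturality. At no point do we manipulate a tricategory
axiom.

The plan of examining the non-degenerate simplices, the correspondence between
the data, and the identification of the redundant equations all come
from~\cite{BGLS}; what is new here is the proof that the equations match the
axioms. Cancelling the sides of a pentagon which contains units is an idea of
Kelly's~\cite{Kelly}, and the use of generalised elements is standard.

\section{Elements and skew monoidales}\label{sec:skew}

Let $\CB$ be a monoidal bicategory~\cite{GPS}. In the notation of~\cite{BGLS},
it has pseudonatural equivalences
$\fa\colon(X\otimes Y)\otimes Z\to X\otimes(Y\otimes Z)$,
$\fl\colon I\otimes X\to X$ and $\fr\colon X\to X\otimes I$, and invertible
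modifications
\begin{align*}
\pi&\colon(1\otimes\fa)\fa(\fa\otimes1)\Rightarrow\fa\fa, &
\mu&\colon(1\otimes\fl)\fa(\fr\otimes1)\Rightarrow1,\\
\sigma&\colon\fl\otimes1\Rightarrow\fl\fa, &
\tau&\colon1\otimes\fr\Rightarrow\fa\fr .
\end{align*}
As usual, we leave unwritten the constraints of the underlying bicategory and of
the homomorphism $\otimes$. Let $\rb$ be the adjoint pseudoinverse of $\fr$,
with $\eta\colon1\cong\rb\fr$. We shall use the mates
$\bar\mu\colon\rb\otimes1\Rightarrow(1\otimes\fl)\fa$ and
$\bar\tau\colon\rb\Rightarrow(1\otimes\rb)\fa$. These are the invertible
modifications determined, with whiskerings omitted, by
\begin{equation}\label{eq:mates}
\bar\mu\cdot(\eta\otimes1)=\mu^{-1},\qquad
\bar\tau\cdot\eta=\tau\cdot(1\otimes\eta).
\end{equation}

We write pasting composites in terms of elements. An \emph{element} of $X$ is a
$1$-cell $x$ with codomain $X$. An \emph{arrow} $x\to x'$ \emph{over} a $1$-cell
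$c$ is a $2$-cell $x\Rightarrow x'c$; arrows compose by pasting. An arrow is
\emph{vertical} if $c=1$, and \emph{invertible} if the $2$-cell is invertible
and $c$ is an equivalence. Whiskering by an equivalence is bijective on
$2$-cells. Hence composition with an invertible arrow over $c$, on either side,
is a bijection from arrows over $d$ to arrows over $cd$ or $dc$. We refer to
this as \emph{cancellation}.

Given parallel arrows $\Phi$ and $\Psi$ over the domain and codomain of $\pi$,
we write $\Phi\approx\Psi$ when pasting $\pi$ onto $\Phi$ gives $\Psi$. Each
side of this relation determines the other. The relation is preserved by
applying a $1$-cell, and by composing with a vertical arrow at either end.

For $f\colon X\to Y$ and $\gamma\colon X\otimes Y\to Z$, put $f(x)=f\circ x$ and
$\gamma(x,y)=\gamma\circ(x\otimes y)$. Both operations act functorially on
arrows. A $2$-cell $\gamma\Rightarrow\gamma'$ has vertical \emph{components}
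$\gamma(x,y)\to\gamma'(x,y)$, which by the interchange law are natural in all
arrows. A $2$-cell
$\gamma_1(\gamma_2\otimes1)\Rightarrow\gamma_3(1\otimes\gamma_4)\fa$ has
components $\gamma_1(\gamma_2(x,y),z)\to\gamma_3(x,\gamma_4(y,z))$ over $\fa$,
formed using the pseudonaturality of $\fa$; these are natural in vertical
arrows. In axioms and pentagons, each variable stands for an identity $1$-cell.
When source and target are clear, we give the same name to a $2$-cell, its
components, and their images under operations $\gamma(x,-)$ and $\gamma(-,y)$.

The letters $p,q,r,s$ are reserved for elements of $I$, and we abbreviate
$\fl(p,x)$ to $px$ and $\rb(x,p)$ to $xp$. The pseudonaturality of $\fl$ and
$\rb$ provides vertical isomorphisms
\[
p\,f(x)\cong f(px),\qquad f(x)\,p\cong f(xp),
\]
which we call \emph{slides}. They are natural in $p$, $x$ and $f$, and sliding a
composite $1$-cell is the same as sliding its factors in turn. Each
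$\gamma\colon X\otimes Y\to Z$ now gives three invertible arrows over $\fa$:
\begin{align*}
s_0\gamma&\colon\gamma(x,y)\,p\to\gamma(x,yp)
  &&\text{(a slide followed by $\gamma\bar\tau$),}\\
s_1\gamma&\colon\gamma(xp,y)\to\gamma(x,py)
  &&\text{(the $2$-cell $\gamma\bar\mu$),}\\
s_2\gamma&\colon\gamma(px,y)\to p\,\gamma(x,y)
  &&\text{($\gamma\sigma$ followed by a slide).}
\end{align*}
They are natural in two senses.
\begin{itemize}
\item[(N1)] They commute with the components of any $2$-cell
$\gamma\Rightarrow\gamma'$.
\item[(N2)] The component of $s_n(h\gamma(f\otimes g))$ at $x,y,p$ is $h$
applied to the component of $s_n\gamma$ at $f(x),g(y),p$, once sources and
targets are matched by sliding $f,g,h$ past $p$.
\end{itemize}
The first is the interchange law together with the naturality of slides. The
second is the modification axiom for $\bar\tau$, $\bar\mu$ or $\sigma$, together
with the rule for sliding a composite.

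There is also a derived $2$-cell $\theta\colon\fl_I\fr_I\Rightarrow1$.
(In~\cite{BGLS} it is specified by drawing the other half,
$\fr_I\fl_I\Rightarrow1$, of the same adjoint equivalence.) Namely,
$\theta\otimes I$ is $\sigma$, followed by the isomorphism
$\fl_{I\otimes I}\cong1\otimes\fl_I$ whose image under $\fl_I$ is the slide,
followed by $\mu$. Define its mate $\bar\theta\colon\rb_I\Rightarrow\fl_I$ by
$\bar\theta\cdot\eta=\theta^{-1}$. By~\eqref{eq:mates}, the definition of
$\theta$ says that $\bar\theta$ is the unique $2$-cell with
\begin{equation}\label{eq:theta}
s_1\fl_I=s_2\fl_I\circ\fl_I(\bar\theta\otimes1).
\end{equation}

A \emph{skew monoidale} in $\CB$ consists of an object $A$, a multiplication
$t\colon A\otimes A\to A$, written $xy=t(x,y)$, a unit $i\colon I\to A$, and
arrows
\[
\alpha\colon(xy)z\to x(yz),\qquad
\lambda\colon i(p)x\to px,\qquad
\rho\colon xp\to x\,i(p).
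\]
The first lies over $\fa$, the other two are vertical, and none need be
invertible. They are to satisfy
\begin{align}
\alpha\alpha\alpha&\approx\alpha\alpha
  &&\colon((wx)y)z\to w(x(yz)),\tag{S1}\\
\lambda\alpha\rho&=s_1t
  &&\colon(xp)y\to x(py),\tag{S2}\\
\lambda\alpha&=(s_2t)\lambda
  &&\colon(i(p)x)y\to p(xy),\tag{S3}\\
\alpha\rho&=\rho(s_0t)
  &&\colon(xy)p\to x(y\,i(p)),\tag{S4}\\
\lambda\rho&=\text{slide}\circ i(\bar\theta)\circ\text{slide}
  &&\colon i(p)q\to p\,i(q).\tag{S5}
\end{align}

This is the definition of~\cite[\S2]{BGLS}, except that the right unit
constraint there is the mate of ours. To compare them, note that $\eta$ gives
invertible arrows $\eta_x\colon x\to x1_I$ over $\fr$, and that sliding turns
$\eta_{f(x)}$ into $f(\eta_x)$. The mate of $\rho$ is $\rho\circ\eta_x$. Axioms
(S1) and (S3) are unchanged. The other three axioms of~\cite{BGLS} are (S2),
(S4) and (S5) precomposed with $\eta_xy$, $\eta_{xy}$ and $\eta_i$ respectively,
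by the equations defining $\bar\mu$, $\bar\tau$ and $\bar\theta$.

\section{Nerves and their degenerate simplices}

The \emph{nerve} $N\CB$ is the $4$-coskeletal simplicial set with the following
simplices.
\begin{itemize}
\item It has one vertex, and its edges are the objects of $\CB$.
\item Its $2$-simplices are the $1$-cells
$A_{012}\colon A_{12}\otimes A_{01}\to A_{02}$.
\item Its $3$-simplices are the arrows $A_{0123}\colon(xy)z\to x(yz)$ over
$\fa$, where $x,y,z$ are variables in $A_{23},A_{12},A_{01}$ and the four
products are given by the four faces.
\item Its $4$-simplices are the boundaries whose \emph{long side}
\[
((wx)y)z\by{A_{1234}}(w(xy))z\by{A_{0134}}w((xy)z)\by{A_{0123}}w(x(yz))
\]
is related by $\approx$ to their \emph{short side}
\[
((wx)y)z\by{A_{0124}}(wx)(yz)\by{A_{0234}}w(x(yz)).
\]
\end{itemize}
The degenerate edge is $I$; an edge $X$ has degeneracies $s_0X=\rb_X$ and
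$s_1X=\fl_X$; and a $2$-simplex $\gamma$ has the degeneracies $s_n\gamma$
defined above. This is the nerve of~\cite[\S3]{BGLS}, constructed as a
simplicial set by Cegarra and Heredia~\cite{CH}.

The identity $s_0s_0=s_1s_0$ requires that the pseudoinverse be chosen with
$\rb_I=\fl_I$, as it is in~\cite{CH}. We write $u\colon I\otimes I\to I$ for
this equivalence, so that $pq=u(p,q)$ is unambiguous. In the next dimension, the
simplicial identities give
\begin{equation}\label{eq:simp}
s_0\rb_X=s_1\rb_X,\qquad s_2\rb_X=s_0\fl_X,\qquad s_1\fl_X=s_2\fl_X .
\end{equation}
We write $\delta$ for any degenerate $3$-simplex; by~\eqref{eq:simp}, when
several of its arguments lie in $I$, it does not matter which we regard as the
inserted one. All the faces of a doubly degenerate $4$-simplex $s_ms_n\gamma$
are degenerate, so its pentagon is
\begin{equation}\tag{D}
\delta\delta\delta\approx\delta\delta .
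\end{equation}

\section{The Catalan simplicial set in low dimensions}

An $n$-simplex of $\mathbb C$ gives each interval $[j,k]$, for
$0\le j\le k\le n$, a label $0$ or $1$, in such a way that points have label $0$
and labels are monotone under inclusion. Simplicial operators act by reindexing
the endpoints. A simplex is determined by its \emph{blocks}, the minimal
intervals with label $1$, and these may form any antichain of intervals of
positive length. We name the unit intervals $a=[n-1,n]$, $b=[n-2,n-1]$, and so
on, and write blocks as words in these letters. The following is a form of the
criterion given in~\cite{BGLS2} for Dyck words.

\begin{proposition}\label{prop:nd}
A simplex of $\mathbb C$ is non-degenerate just when each letter begins or ends
some block. For $1\le n\le4$, the non-degenerate $n$-simplices are
$\{abc,bcd\}$, when $n=4$, and the $2^{n-1}$ simplices obtained by choosing any
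set of two-letter blocks and making each uncovered letter a block.
\end{proposition}

\begin{proof}
A simplex is in the image of $s_m$ just when moving an endpoint between $m$ and
$m+1$ never changes a label. This means that no block has lower endpoint $m$ or
upper endpoint $m+1$, which proves the first claim. If all blocks have at most
two letters, the condition is that they cover every letter. An interior letter
of a longer block must begin or end a second block, incomparable with the first.
For $n\le4$ these two blocks must be $abc$ and $bcd$, and every other word is
comparable with one of them.
\end{proof}

\section{The classification of skew monoidales}

The monoidal bicategory $\CB'$ is obtained by transporting the unit of $\CB$
along $u$. It has the same $\otimes$, $\fa$ and $\pi$, and its unit is
$J=I\otimes I$. An element $j$ of $J$ acts by $\fl'(j,x)=u(j)x$ and
$\fr'^{\bullet}(x,j)=x\,u(j)$. Likewise its slides and its modifications
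$\bar\tau,\bar\mu,\sigma$, and hence its arrows $s'_n\gamma$, are those of $\CB$
at $p=u(j)$.

As $N\CB$ is $4$-coskeletal, a map $\mathbb C\to N\CB$ amounts to a choice of
images, with the correct faces, for the simplices of
Proposition~\ref{prop:nd}. The simplices $\{a\}$, $\{a,b\}$ and $\{ab\}$ give an
object $A$ and $1$-cells $t\colon A\otimes A\to A$ and $i\colon J\to A$. We
write $xy=t(x,y)$ and $\un{pq}=i(p,q)$. The simplices $\{a,b,c\}$, $\{ab,c\}$,
$\{a,bc\}$ and $\{ab,bc\}$ give four arrows over $\fa$:
\begin{align*}
\alpha&\colon(xy)z\to x(yz), & L&\colon\un{pq}x\to p(qx),\\
R&\colon(xp)q\to x\un{pq}, & K&\colon\un{pq}r\to p\un{qr}.
\end{align*}
The nine $4$-simplices impose nine pentagons. That of $\{a,b,c,d\}$ is (S1). The
others are listed below, with the long side in full and the short side without
its endpoints. To read them off, observe that a subterm lies in $A$ if its
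letters contain a block, and in $I$ otherwise.
{\small
\[
\renewcommand{\arraystretch}{1.5}
\setlength{\arraycolsep}{3pt}
\begin{array}{lll|l}
\text{(P2)}&\{a,bc,d\}&
((xp)q)y\by{R}(x\un{pq})y\by{\alpha}x(\un{pq}y)\by{L}x(p(qy))&
\by{\delta}(xp)(qy)\by{\delta}\\
\text{(P3)}&\{ab,c,d\}&
(\un{pq}x)y\by{L}(p(qx))y\by{\delta}p((qx)y)\by{\delta}p(q(xy))&
\by{\alpha}\un{pq}(xy)\by{L}\\
\text{(P4)}&\{a,b,cd\}&
((xy)p)q\by{\delta}(x(yp))q\by{\delta}x((yp)q)\by{R}x(y\un{pq})&
\by{R}(xy)\un{pq}\by{\alpha}\\
\text{(P5)}&\{abc,bcd\}&
\un{(pq)r}s\by{\delta}\un{p(qr)}s\by{K}p\un{(qr)s}\by{\delta}p\un{q(rs)}&
\by{\delta}\un{(pq)(rs)}\by{\delta}\\
\text{(P6)}&\{ab,cd\}&
(\un{pq}r)s\by{\delta}\un{p(qr)}s\by{K}p\un{(qr)s}\by{\delta}p(q\un{rs})&
\by{R}\un{pq}\un{rs}\by{L}\\
\text{(P7)}&\{ab,bc,cd\}&
(\un{pq}r)s\by{K}(p\un{qr})s\by{\delta}p(\un{qr}s)\by{K}p(q\un{rs})&
\by{R}\un{pq}\un{rs}\by{L}\\
\text{(P8)}&\{ab,bc,d\}&
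(\un{pq}r)x\by{K}(p\un{qr})x\by{\delta}p(\un{qr}x)\by{L}p(q(rx))&
\by{\delta}\un{pq}(rx)\by{L}\\
\text{(P9)}&\{a,bc,cd\}&
((xp)q)r\by{R}(x\un{pq})r\by{\delta}x(\un{pq}r)\by{K}x(p\un{qr})&
\by{R}(xp)\un{qr}\by{\delta}
\end{array}
\]}

By cancellation, $L$ and $R$ factor uniquely as
\begin{equation}\label{eq:factor}
\un{pq}x\by{\lambda}(pq)x\by{\delta}p(qx)
\qquad\text{and}\qquad
(xp)q\by{\delta}x(pq)\by{\rho}x\un{pq}
\end{equation}
with $\lambda$ and $\rho$ vertical. So the tuples $(A,t,i,\alpha,L,R)$ are in
bijection with the data $(A,t,i,\alpha,\lambda,\rho)$ for a skew monoidale in
$\CB'$. It remains to account for $K$ and to compare the equations.

\medskip
\emph{The pentagons without $K$.} Substitute $L=\delta\lambda$ and
$R=\rho\delta$ into (P2)--(P4). Beside each, place the instance of (D) in the
same variables, composed with $\lambda$ or $\rho$ in the last two cases. These
instances come from $s_1s_1t$, $s_2s_2t$ and $s_0s_0t$.
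\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l@{\qquad}c@{\qquad}c@{\qquad}c}
&\text{pentagon}&\text{from (D)}&\text{after cancellation}\\
\text{(P2)}&\delta\lambda\alpha\rho\delta\approx\delta\delta&
\delta\delta\delta\approx\delta\delta&\lambda\alpha\rho=\delta\\
\text{(P3)}&\delta\delta\delta\lambda\approx\delta\lambda\alpha&
\delta\delta\delta\lambda\approx\delta\delta\lambda&
\lambda\alpha=\delta\lambda\\
\text{(P4)}&\rho\delta\delta\delta\approx\alpha\rho\delta&
\rho\delta\delta\delta\approx\rho\delta\delta&\alpha\rho=\rho\delta
\end{array}
\]
In each row the two relations share a side, so the pentagon holds just when
their other sides are equal. Cancelling the common outer $\delta$'s gives the
last column. The surviving $\delta$'s are $s_1t$, $s_2t$ and $s_0t$, with $pq$
as their argument in $I$. Hence (P2), (P3) and (P4) are equivalent to (S2), (S3)
and (S4) in $\CB'$.

\medskip
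\emph{Sliding the unit.} As $u$ is an equivalence, there is an isomorphism
$i\cong eu$ for some $e\colon I\to A$. Transport $K$, $L$, $R$, $\lambda$ and
$\rho$ along it. Applying the isomorphism to each occurrence of $i$ carries the
pentagons and (S5) for the old data to those for the new, by (N1) and the
naturality of components and slides. In comparing the remaining equations we may
therefore suppose that $i=eu$. Write $\un p=e(p)$, which agrees with the
notation $\un{pq}$. Again because $u$ is an equivalence, $\lambda$ and $\rho$
are the components at $pq$ of unique $2$-cells
\[
\lambda\colon t(e\otimes1)\Rightarrow\fl_A,\qquad
\rho\colon\rb_A\Rightarrow t(1\otimes e).
\]

Consider an arrow $\delta$ which is a component of $s_ni$, or a component of
$s_n\fl_A$ or $s_n\rb_A$ whose argument in $A$ has the form $\un{-}$. When $e$
is slid to the outside of its source and target, it becomes
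\begin{equation}\label{eq:slide}
\un\delta\colon\un{(pq)r}\to\un{p(qr)}.
\end{equation}
For $s_ni=s_n(eu)$ this is (N2). The other cases reduce to this one by (N2) and
(N1), since the slides are invertible $2$-cells
$\fl_A(1\otimes e)\cong eu\cong\rb_A(e\otimes1)$. Define
$K_0\colon\un{pq}r\to p\un{qr}$ to be the arrow which also slides
to~\eqref{eq:slide}. By the naturality of slides, all these arrows still slide
to the corresponding $\un\delta$ after multiplication on either side by an
element of $I$.

\medskip
\emph{The value of $K$.} At most one $K$ satisfies (P5): the other four edges
are invertible, and the component of $K$ at $p,qr,s$ determines $K$, since $u$
is an equivalence. For $K=K_0$, the pentagon slides to
$\un{\delta\delta\delta}\approx\un{\delta\delta}$, which is $e$ applied to (D).
So (P5) says exactly that $K=K_0$, and we assume this from now on.

\medskip
\emph{The fifth axiom.} Put $P=pq$ and $Q=rs$, and let $\varepsilon$ be the
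vertical composite
\[
\un{PQ}\cong\un PQ\by{\rho}\un P\un Q\by{\lambda}P\un Q\cong\un{PQ}.
\]
Both (P6) and (P7) slide to
$\un{\delta\delta\delta}\approx\un\delta\,\varepsilon\,\un\delta$. By (D) and
cancellation, each is equivalent to $\varepsilon=1$.

To see that this is (S5) in $\CB'$, write $P=u(j)$ and $Q=u(k)$, with $j,k$
variables in $J$. Let $\vartheta\colon jQ\to Pk$ be the unique vertical arrow
for which $u(\vartheta)$ is the composite of the slides
$u(jQ)\cong PQ\cong u(Pk)$. By (N2), these two slides identify
\[
s'_1\fl'_J\colon u(jQ)\,z\to P(Qz)
\qquad\text{and}\qquad
s'_2\fl'_J\colon u(Pk)\,z\to P(Qz)
\]
with the components of $s_1\fl_J$ and $s_2\fl_J$ at $P,Q,z$, which are equal
by~\eqref{eq:simp}. Thus $\vartheta$ satisfies~\eqref{eq:theta} in $\CB'$, and
so is the $2$-cell $\bar\theta$ of $\CB'$. Now a slide of $i=eu$ is a slide of
$e$ composed with a slide of $u$. On the right of (S5) the slides of $u$ cancel
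against $e(u(\vartheta))$, leaving $\un PQ\cong\un{PQ}\cong P\un Q$. So (S5) is
indeed $\varepsilon=1$.

\medskip
\emph{The redundant pentagons.} In (P8), put $\gamma=t(e\otimes1)$ and slide $e$
to the outside of the first argument of $t$. By (N2), the two sides become
\begin{gather*}
\un{(pq)r}x\by{\un\delta}\un{p(qr)}x\by{s_2\gamma}p(\un{qr}x)
  \by{\lambda}p((qr)x)\by{\delta}p(q(rx)),\\
\un{(pq)r}x\by{s_1\gamma}\un{pq}(rx)\by{\lambda}(pq)(rx)\by{\delta}p(q(rx)).
\end{gather*}
By (N1) for $\lambda\colon\gamma\Rightarrow\fl_A$ and the naturality of its
components, we may move $\lambda$ to the start of each path. This gives
$\delta\delta\delta\lambda\approx\delta\delta\lambda$, which holds by (D). In
(P9), put $\gamma=t(1\otimes e)$ and slide in the second argument of $t$, to
obtain
\begin{gather*}
((xp)q)r\by{\delta}(x(pq))r\by{\rho}(x\un{pq})r
  \by{s_0\gamma}x\un{(pq)r}\by{\un\delta}x\un{p(qr)},\\
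((xp)q)r\by{\delta}(xp)(qr)\by{\rho}(xp)\un{qr}\by{s_1\gamma}x\un{p(qr)}.
\end{gather*}
Moving $\rho\colon\rb_A\Rightarrow\gamma$ to the end of each path in the same
way gives $\rho\delta\delta\delta\approx\rho\delta\delta$, which again holds
by (D).

\medskip
Altogether, the nine pentagons hold just when $K$ is the unique solution of (P5)
and $(A,t,i,\alpha,\lambda,\rho)$ satisfies (S1)--(S5) in $\CB'$. This proves:

\begin{theorem}[Buckley--Garner--Lack--Street]
For every monoidal bicategory $\CB$, the factorisations~\eqref{eq:factor} define
a bijection from simplicial maps $\mathbb C\to N\CB$ to skew monoidales in
$\CB'$.
\end{theorem}

\begin{remark}
In $\CB$ itself we have $\bar\theta=1$, by~\eqref{eq:theta}
and~\eqref{eq:simp}. So when $i=eu$, the five equations obtained above are also
equivalent to (S1)--(S5) for $(A,t,e)$ in $\CB$. In $\mathrm{Cat}$ the functor
$u$ is an isomorphism, so each $i$ is $eu$ for exactly one $e$. We recover the
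bijection between maps $\mathbb C\to N\mathrm{Cat}$ and skew-monoidal
categories.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Buckley} M.~Buckley, \emph{The Catalan simplicial set II},
arXiv:1411.7107 (2014).

\bibitem{BGLS} M.~Buckley, R.~Garner, S.~Lack and R.~Street,
\emph{Skew-monoidal categories and the Catalan simplicial set},
arXiv:1307.0265 (2013).

\bibitem{BGLS2} M.~Buckley, R.~Garner, S.~Lack and R.~Street,
\emph{The Catalan simplicial set}, Math. Proc. Cambridge Philos. Soc.
\textbf{158} (2015), 211--222; arXiv:1309.6120.

\bibitem{CH} A.~M.~Cegarra and B.~A.~Heredia, \emph{Comparing geometric
realizations of tricategories}, Algebr. Geom. Topol. \textbf{14} (2014),
1997--2064; arXiv:1203.3664.

\bibitem{GPS} R.~Gordon, A.~J.~Power and R.~Street, \emph{Coherence for
tricategories}, Mem. Amer. Math. Soc. \textbf{117} (1995), no.~558.

\bibitem{Greenspan} A.~Greenspan, \emph{The Catalan simplicial set and uniform
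classification of monoidal-type categories}, arXiv:1507.05205 (2015).

\bibitem{Guthmann} P.~Guthmann, \emph{The tricategory of formal composites and
its strictification}, arXiv:1903.05777 (2019).

\bibitem{Kelly} G.~M.~Kelly, \emph{On MacLane's conditions for coherence of
natural associativities, commutativities, etc.}, J. Algebra \textbf{1} (1964),
397--402.

\bibitem{LS} S.~Lack and R.~Street, \emph{Skew monoidales, skew warpings and
quantum categories}, Theory Appl. Categ. \textbf{26} (2012), 385--402.

\bibitem{Stanley} R.~P.~Stanley, \emph{Enumerative Combinatorics}, vol.~2,
Cambridge University Press, 1999.

\bibitem{Szl} K.~Szlach\'anyi, \emph{Skew-monoidal categories and
bialgebroids}, Adv. Math. \textbf{231} (2012), 1694--1730.

\end{thebibliography}
\end{document}
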